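\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Observability Inequalities and the Logvinenko--Sereda Theorem\\ for Many-Body Hamiltonians with Inverse-Square Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Schr\"odinger operator on $\R^d$ with inverse-square and Aharonov--Bohm potentials that are singular along finitely many linear subspaces. The subspaces may intersect in any way. Examples include the $n$-body inverse-square Hamiltonian with arbitrary masses and couplings, and the anyon gas. We assume only that the quadratic form is nonnegative, so critical Hardy constants are allowed.

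We prove a Carleman estimate along a collision subspace with a universal constant. From it we deduce a Logvinenko--Sereda inequality with constant $(C/\gamma)^{C(1+LN)}$ for $(\gamma,L)$-thick sets and energies at most $N^2$. The heat equation of $H$ is observable from a set exactly when that set is thick. For particles confined to a convex polytope, it is null controllable in any time from any set of positive measure.
\end{abstract}

\section{Introduction}

This paper concerns the heat equation
\begin{equation}\label{heat}
\partial_t v+Hv=0,\qquad v(0)=f\in L^2(\Omega),
\end{equation}
for a Schr\"odinger operator $H$ with scaling-critical singularities along intersecting subspaces. The model case is
\begin{equation}\label{nbody}
H=-\sum_{i=1}^n\frac1{m_i}\Delta_{x_i}+\sum_{i<j}\frac{g_{ij}}{|x_i-x_j|^2},\qquad x_1,\dots,x_n\in\R^\nu .
\end{equation}
We ask from which sets the solutions of \eqref{heat} can be observed.

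The general operator is defined as follows. Let $\cA$ be a finite family of proper affine subspaces of $\R^d$, with union $Z$. For $a\in\cA$, let $a^\perp$ be the normal space, and let $x^a\in a^\perp$ be the difference between $x$ and its projection onto $a$. On $a^\perp\setminus\{0\}$ we are given a real-analytic function $V_a$ with values in $\R$ and a real-analytic vector field $A_a$ with values in $a^\perp$. They satisfy, for $s>0$,
\begin{equation}\label{homog}
V_a(sz)=s^{-2}V_a(z),\quad A_a(sz)=s^{-1}A_a(z),\quad A_a(z)\cdot z=0,\quad \operatorname{curl}A_a=0 .
\end{equation}
Put $V(x)=\mu+\sum_aV_a(x^a)$ and $A(x)=\sum_aA_a(x^a)$, where $\mu$ is a real constant. We work in one of two settings:
\begin{itemize}
\item[(I)] every $a\in\cA$ is linear, $\mu=0$, and $\Omega=\R^d\setminus Z$;
\item[(II)] $\Omega$ is a bounded connected component of $\R^d\setminus Z$.
\end{itemize}
Our standing assumption is
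\begin{equation}\label{form}
q[f]:=\int_\Omega|\nabla f-iAf|^2+V|f|^2\ \ge0\qquad\text{for all }f\in C_c^\infty(\Omega).
\end{equation}
This amounts to asking that $q$ be bounded below: use dilations in setting (I), and increase $\mu$ in setting (II). The operator $H$ is the Friedrichs extension of $\cH=(-i\nabla-A)^2+V$ from $C_c^\infty(\Omega)$.

After the substitution $x_i\mapsto\sqrt{m_i}\,x_i$, the operator \eqref{nbody} belongs to setting (I). Condition \eqref{form} allows all repulsive couplings. It also allows attractive ones up to and including the best constant in the many-particle Hardy inequality \cite{HHLT}. For $\nu=2$ and $A=\alpha\sum_{i<j}\nabla\arg(x_i-x_j)$, the restriction of $H$ to symmetric functions is the anyon Hamiltonian \cite{LuS}. Setting (II) contains $n$ particles in a bounded convex polytope $D\subset\R^\nu$, $\nu\ge2$, with Dirichlet conditions and any finite number of fixed poles. For this example, add to $\cA$ the hyperplanes through the faces of $D^n$, with $V_a=0$ and $A_a=0$.

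\medskip
\textit{Notation.} Functions on $\Omega$ are extended by zero. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_E$ for the norm of $L^2(E)$. For $N\ge0$, $\mathcal E_N$ is the spectral subspace of $H$ for the interval $[0,N^2]$. Euclidean balls are denoted by $B(x,r)$, and $D(X,r)$ is the open complex polydisc with center $X$ and all radii $r$. We set $Q=(-\frac12,\frac12)^d$. The positive constants $C,c$ may change from line to line. They may depend on $H$, but never on $f$, $N$ or $\gamma$.

\begin{definition}
Let $0<\gamma\le1$ and $L>0$. A measurable set $E\subset\R^d$ is \emph{$(\gamma,L)$-thick} if $|E\cap(x+LQ)|\ge\gamma L^d$ for all $x\in\R^d$. It is \emph{thick} if this holds for some $\gamma$ and $L$.
\end{definition}

We study three properties of a measurable set $E$.

\emph{The spectral inequality.} There is $\Lambda>0$ such that
\begin{equation}\label{spec}
\|f\|\le e^{\Lambda(1+N)}\|f\|_E\qquad\text{for all }N\ge0,\ f\in\mathcal E_N .
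\end{equation}

\emph{The interpolation inequality.} For each $\theta\in(0,1)$ there is $C_\theta$ such that
\begin{equation}\label{hold}
\|e^{-TH}f\|\le e^{C_\theta(1+1/T)}\|e^{-TH}f\|_E^{\theta}\,\|f\|^{1-\theta}\qquad\text{for all }T>0,\ f\in L^2(\Omega).
\end{equation}

\emph{The observability inequality at time $T$.} There is $C_{\rm obs}$ such that
\begin{equation}\label{obs}
\|e^{-TH}f\|^2\le C_{\rm obs}\int_0^T\|e^{-tH}f\|_E^2\,dt\qquad\text{for all }f\in L^2(\Omega).
\end{equation}
By the usual duality, \eqref{obs} is equivalent to null controllability. This means that every $f$ can be steered to zero in time $T$ by a source $g$ supported in $(0,T)\times E$ with $\|g\|^2\le C_{\rm obs}\|f\|^2$.

For $H=-\Delta$, the link between thickness and the spectral subspaces goes back to Logvinenko and Sereda \cite{LS}. Kovrijkine \cite{Kov} obtained the constant $(C/\gamma)^{C(1+LN)}$. The observable sets were identified by Egidi and Veseli\'c \cite{EV} and by Wang, Wang, Zhang and Zhang \cite{WWZZ}, and the latter paper proves the equivalence of \eqref{spec}--\eqref{obs}. Spectral inequalities are also known for bounded potentials \cite{LBM} and for subcritical singular ones \cite{DRST,LBT}. An inverse-square potential does not even belong to $L^{d/2}_{\rm loc}$ and lies outside these results.

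Null controllability with an inverse-square potential was proved for an interior pole by Vancostenoble and Zuazua \cite{VZ} and Ervedoza \cite{Erv}. Cazacu \cite{Caz} treated a pole on the boundary. Biccari and Zuazua \cite{BZ} and Enciso, Shao and Vergara \cite{ESV} treated potentials singular on a whole smooth boundary. Lu, Wu and Zhang \cite{LWZ} recently obtained observability from measurable sets for one pole, and they note that the spectral inequality was unknown for their operator. In all these works the singular set is a point or a smooth hypersurface. The local behavior of solutions at multiple collisions was described by Felli, Ferrero and Terracini \cite{FFT}.

The closest earlier result with intersecting singularities is due to Zhao, Wei and Duan \cite{ZWD}. They show that thickness is equivalent to each of the three inequalities for the Dunkl Laplacian. On reflection-invariant functions that operator is conjugate to a Calogero--Moser Hamiltonian. Their proof uses the Dunkl transform, so the subspaces must be the mirrors of a reflection group and the couplings must be invariant. To our knowledge the problem for \eqref{nbody} has been open outside this integrable case, already for three particles in $\R^3$.

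The difficulty is to carry smallness from the regular region \emph{into} a collision subspace. The operator transverse to that subspace is itself singular, and at critical coupling its form does not control the gradient. We overcome this with an estimate that uses only homogeneity and nonnegativity.

\begin{theorem}\label{carl}
Let $m,k\ge1$ and let $\Gamma\subset\R^m\setminus\{0\}$ be an open cone. Let $V_0$ and $A_0$ be a smooth real function and a smooth real vector field on $\Gamma$, homogeneous of degrees $-2$ and $-1$, with $A_0(z)\cdot z=0$. Suppose that
\[
(-i\nabla_z-A_0)^2+V_0-\Delta_y
\]
is nonnegative on $C_c^\infty(\Gamma\times\R^k)$, and let $P$ be its Friedrichs extension. For $\tau\ge16$ put
\[
\Phi(z,y)=\tau\Big(\sqrt{|z|^2+\tau^{-1}}+\tfrac12|z|^2-\tfrac18|y|^2\Big).
\]
Then every $v\in D(P)$ supported in $\{|z|\le1,\ |y|\le1\}$ satisfies
\begin{equation}\label{carleq}
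\tau^{3/2}\|e^{\Phi}v\|\le\|e^{\Phi}Pv\| .
\end{equation}
\end{theorem}

Applying this estimate to the collision subspaces in order of increasing codimension, we recover Kovrijkine's bound for $H$.

\begin{theorem}\label{LSthm}
In setting \textup{(I)} there is a constant $C$, depending only on $H$, such that for every $(\gamma,L)$-thick set $E$, every $N\ge0$ and every $f\in\mathcal E_N$,
\[
\|f\|\le(C/\gamma)^{C(1+LN)}\,\|f\|_E .
\]
\end{theorem}

This gives a complete description of the observable sets.

\begin{theorem}\label{equiv}
In setting \textup{(I)}, the following properties of a measurable set $E$ are equivalent:
\begin{itemize}
\item[(i)] $E$ is thick;
\item[(ii)] the spectral inequality \eqref{spec} holds;
\item[(iii)] the interpolation inequality \eqref{hold} holds;
\item[(iv)] the observability inequality \eqref{obs} holds for every $T>0$;
\item[(v)] the observability inequality \eqref{obs} holds for some $T>0$.
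\end{itemize}
For a $(\gamma,L)$-thick set one may take
\begin{equation}\label{cost}
C_{\rm obs}=L^{-2}\exp\Big(C\log\frac2\gamma+\frac{CL^2}{T}\log^2\frac2\gamma\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{bounded}
In setting \textup{(II)}, every set $E\subset\Omega$ of positive measure satisfies \eqref{spec}, \eqref{hold} and \eqref{obs}, with $C_{\rm obs}=e^{C_E(1+1/T)}$ for all $T>0$.
\end{theorem}

Three features of these results are new. The singular set may have intersections of any codimension, with no symmetry or integrability. The whole range of couplings is covered, including its endpoint. In the whole space, the constants depend on $\gamma$, $L$ and $N$ in the same way as for the free Laplacian. We do not treat containers with curved walls.

Several ingredients are classical. The lifting to an elliptic equation is as in Jerison and Lebeau \cite{JL}. Radial weights adapted to Hardy's inequality were used for one pole in \cite{VZ,Erv}, and the commutator identity is of Morawetz type \cite{Mor}. Decomposition along collision subspaces is standard in $n$-body scattering; see \cite{Graf}.

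Section 2 contains preliminary material. Theorem \ref{carl} is proved in Section 3. Sections 4 and 5 show that thickness is necessary and sufficient, and Section 6 finishes the proofs of Theorems \ref{equiv} and \ref{bounded}.

\section{Notation and Preliminaries}

\subsection{The quadratic form}

Let $\mathcal Q$ be the completion of $C_c^\infty(\Omega)$ in the norm $(q[f]+\|f\|^2)^{1/2}$. Recall that $f\in D(H)$ if and only if $f\in\mathcal Q$ and the distribution $\cH f$ on $\Omega$ lies in $L^2$. The same description holds for every Friedrichs extension used below.

Let $\chi$ be real and smooth, with $\chi$ and $\nabla\chi$ bounded. Expanding the square gives, for $f\in C_c^\infty(\Omega)$,
\begin{equation}\label{ims}
q[\chi f]=\re q(f,\chi^2f)+\int|\nabla\chi|^2|f|^2 .
\end{equation}
If $|\chi|\le\frac12$, add the same identity for $(1-\chi^2)^{1/2}$ and use \eqref{form}. This yields
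\begin{equation}\label{mult}
q[\chi f]\le q[f]+2\|\nabla\chi\|_\infty^2\|f\|^2 .
\end{equation}
Hence multiplication by any such $\chi$ is bounded on $\mathcal Q$, and \eqref{ims} extends to $\mathcal Q$. The same statements hold for the form
\[
\mathbf q[u]=\int_\R\big(q[u(t)]+\|\partial_tu(t)\|^2\big)\,dt
\]
on the corresponding completion $\mathbf Q$ of $C_c^\infty(\Omega\times\R)$.

For $f\in\mathcal E_N$ we call $u(\cdot,t)=\cosh(t\sqrt H)f$ the \emph{lift} of $f$.

\begin{lemma}\label{lift}
The lift solves $(\cH-\partial_t^2)u=0$ in $\Omega\times\R$, and
\begin{equation}\label{growth}
\|f\|\le\|u(\cdot,t)\|\le e^{N|t|}\|f\| .
\end{equation}
For every real $\chi\in C_c^\infty(\R^{d+1})$ we have $\chi u\in\mathbf Q$ and
\begin{equation}\label{cacc}
\mathbf q[\chi u]=\int|\nabla\chi|^2|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The equation and \eqref{growth} follow from the spectral theorem. The series $u=\sum_j t^{2j}H^jf/(2j)!$ converges in $C^1_{\rm loc}(\R;\mathcal Q)$. So $\chi_0(t)u\in\mathbf Q$ for $\chi_0\in C_c^\infty(\R)$, and therefore $\chi u\in\mathbf Q$.

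Choose $\chi_0=1$ near the support of $\chi$. The equation gives $\mathbf q(\chi_0u,\chi^2\phi)=0$ for all $\phi\in C_c^\infty(\Omega\times\R)$. Letting $\phi\to\chi_0u$ in $\mathbf Q$ and using \eqref{ims} proves \eqref{cacc}.
\end{proof}

\subsection{Geometry of the singular set}

A \emph{flat} is a nonempty intersection of one or more members of $\cA$. Let $Z_j$ be the union of the flats of codimension at least $j$, so that $Z_1=Z$ and $Z_{d+1}=\emptyset$. For $\eta>0$ put
\[
\Omega_j(\eta)=\{x\in\Omega:\dist(x,Z_j)\ge\eta\}.
\]
In particular $\Omega_{d+1}(\eta)=\Omega$.

\begin{lemma}\label{sep}
For each $\eta>0$ there is $0<\ell\le\min(1,\eta)$ with the following property. If $F$ is a flat of codimension $j$, $p\in F$ and $\dist(p,Z_{j+1})\ge\eta/2$, then
\begin{equation}\label{far}
\dist(p,a)\ge4\ell\qquad\text{for all }a\in\cA\text{ with }a\not\supset F.
\end{equation}
\end{lemma}

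\begin{proof}
There are finitely many pairs $(F,a)$. If $a\cap F=\emptyset$, then $\dist(a,F)>0$. Otherwise $a\cap F\subset Z_{j+1}$. With the origin in $a\cap F$, the functions $\dist(\cdot,a)$ and $\dist(\cdot,a\cap F)$ are seminorms on $F$ with the same kernel, so they are comparable.
\end{proof}

\begin{lemma}\label{ray}
In setting \textup{(I)} there is $K$ such that for every $x\in\R^d$ one can find $e\in\R^d$ with $|e|\le K$ and
\[
\dist(x+se,Z)\ge d^{-1/2}\dist(x,Z)+s\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
Fix an orthonormal basis of each $a^\perp$. For $x\notin Z$ choose $\xi_a$, a basis vector or its negative, with $\xi_a\cdot x\ge d^{-1/2}|x^a|>0$. Only finitely many systems $(\xi_a)_{a\in\cA}$ occur. For each of them fix $e$ with $\xi_a\cdot e\ge1$ for all $a$; a multiple of one corresponding point $x$ will do. Then $\dist(x+se,a)\ge\xi_a\cdot(x+se)$ gives the claim. Points of $Z$ are handled by passing to a limit.
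\end{proof}

\subsection{Auxiliary lemmas}

By \eqref{homog} and compactness of spheres, $A$ and $V$ extend holomorphically to polydiscs around the points of $\Omega_1(\eta)$, with radius and bounds depending only on $\eta$. The interior analyticity estimates of Morrey and Nirenberg \cite{MN} depend only on these data. They give the following statement.

\begin{lemma}\label{analytic}
For each $\eta>0$ there are $\kappa,C>0$ with the following property. Let $(\cH-\partial_t^2)u=0$ in $\Omega\times\R$, and let $X\in\Omega_1(\eta)\times\R$. Then $u$, $A$ and $V$ extend holomorphically to $D(X,\kappa)$, and on that polydisc
\[
|A|+|V|\le C,\qquad |u|\le C\|u\|_{B(X,\eta/2)} .
\]
\end{lemma}

The next lemma is the two-constants theorem, applied to one variable at a time.

\begin{lemma}\label{two}
Let $g$ be holomorphic with $|g|\le M$ on $D(X,\kappa)\subset\mathbb C^n$, where $X$ is real. Suppose that $|g|\le\eps$ on a real cube of side $s$ contained in $D(X,\kappa/2)$. Then $|g|\le\eps^{\theta}M^{1-\theta}$ on $D(X,3\kappa/4)$, where $\theta\in(0,1)$ depends only on $n$ and $s/\kappa$.
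\end{lemma}

We also use \cite[Lemma 1]{Kov}. It states that if $\phi$ is holomorphic in $\{|\zeta|<5\}$, $|\phi(0)|\ge1$, $M_\phi=\max_{|\zeta|\le4}|\phi|$, and $J\subset[0,1]$ has positive measure, then
\begin{equation}\label{kov}
\sup_{[0,1]}|\phi|\le(C/|J|)^{\log_2M_\phi}\sup_J|\phi|
\end{equation}
with an absolute constant $C$. The following consequence is standard. We include its proof to record the dependence on $\gamma$.

\begin{lemma}\label{meas}
Let $g$ be holomorphic with $|g|\le M$ on $D(x_0,\kappa)\subset\mathbb C^d$. Let $Q'$ be a real cube with center $x_0$ and side $s\le\kappa/(6\sqrt d)$, and let $|E\cap Q'|\ge\gamma|Q'|$. Then
\[
\sup_{Q'}|g|\le C(d,s)\,\|g\|_{E\cap Q'}^{\vartheta}M^{1-\vartheta},\qquad \vartheta=\frac1{\log_2(C_d/\gamma)},
\]
where $C_d\ge4$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $M_0=|g(x_1)|$ be the maximum of $|g|$ on $\overline{Q'}$; we may assume $M_0>0$. The subset $E'$ of $E\cap Q'$ on which $|g|^2\le2\|g\|^2_{E\cap Q'}/(\gamma s^d)$ has measure at least $\gamma s^d/2$. Polar coordinates at $x_1$ give a unit vector $\omega$ such that
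\[
J=\{r\in[0,1]:x_1+r\sqrt d\,s\omega\in E'\}
\]
has measure at least $c_d\gamma$. Apply \eqref{kov} to $\phi(\zeta)=g(x_1+\zeta\sqrt d\,s\omega)/M_0$. With $B=\log_2(C/(c_d\gamma))$ we get
\[
M_0\le(M/M_0)^B\sup_{E'}|g| .
\]
Solve for $M_0$ and put $\vartheta=1/(B+1)$. The factor $\gamma^{-\vartheta/2}$ that appears is bounded.
\end{proof}

\section{A Carleman Estimate along a Collision Subspace}

We begin under the hypotheses of Theorem \ref{carl}. Write $z=\rho\omega$ with $\rho=|z|$ and $\omega\in S:=\Gamma\cap\mathbb S^{m-1}$. The map $v\mapsto\rho^{m/2-1}v$ is unitary onto
\[
\mathcal X=L^2\big((0,\infty)\times\R^k\times S,\ \rho\,d\rho\,dy\,d\omega\big),
\]
and we carry $P$ over to this space. Until the end of the proof of Theorem \ref{carl}, integrals refer to this measure, and
\[
\nabla=(\partial_\rho,\nabla_y),\qquad \Delta=\partial_\rho^2+\rho^{-1}\partial_\rho+\Delta_y .
\]
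These are the gradient and Laplacian of $\R^2\times\R^k$, acting on functions radial in the first factor. The weight $\Phi$ is smooth on $\R^2\times\R^k$, and its derivatives of order at least two are bounded for each fixed $\tau$.

Let $\mathcal D=C_c^\infty((0,\infty)\times\R^k\times S)$. Since $A_0\cdot z=0$, the form of $P$ on $\mathcal D$ is
\begin{equation}\label{polar}
\fq[w]=\|\nabla w\|^2+\mathcal B_1[w],\qquad
\mathcal B_g[w]:=\iint g(\rho)\,b[w(\rho,y,\cdot)]\,\frac{d\rho}{\rho}\,dy,
\end{equation}
where
\[
b[\phi]=\int_S|\nabla_S\phi-iA_0\phi|^2+\Big(V_0+\frac{(m-2)^2}4\Big)|\phi|^2\,d\omega .
\]
For $m=1$ the gradient term is absent.

The form $b$ is nonnegative. To see this, test $\fq\ge0$ on $\psi_1(\log\rho)\psi_2(y)\phi(\omega)$, and spread out first $\psi_2$ and then $\psi_1$. So both terms of $\fq$ in \eqref{polar} are nonnegative. It follows that $w\mapsto\nabla w$ and the forms $\mathcal B_g$ with $g$ bounded extend continuously to the form domain $\mathcal V$.

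Suppose that $\chi$ is a smooth function of $(\rho^2,y)$ and that $w\in D(P)$ has bounded support. Then $\chi w\in D(P)$ and
\begin{equation}\label{leib}
P(\chi w)=\chi Pw-2\nabla\chi\cdot\nabla w-(\Delta\chi)w .
\end{equation}

Let $G=\nabla\Phi\cdot\nabla+\frac12\Delta\Phi$, and write
\[
\Phi''(\xi)=\Phi_{\rho\rho}|\xi_\rho|^2-\tfrac\tau4|\xi_y|^2
\]
for the Hessian form of $\Phi$. The space $\mathcal D$ need not be an operator core for $P$, so the commutator identity requires a proof.

\begin{lemma}\label{virial}
If $w\in D(P)$ has bounded support, then
\[
\re\langle Pw,Gw\rangle=\int\Big(\Phi''(\nabla w)-\tfrac14(\Delta^2\Phi)|w|^2\Big)+\mathcal B_{\Phi_\rho/\rho}[w].
\]
\end{lemma}

\begin{proof}
Let $\Theta_s$ be the flow of $\nabla\Phi$ on $\R^2\times\R^k$. It commutes with the rotations of $\R^2$ and acts on the radius by a map $\rho\mapsto\rho_s$. The operators
\[
U_sw=(\det D\Theta_s)^{1/2}\,w\circ\Theta_s
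\]
form a unitary group on $\mathcal X$ that preserves $\mathcal D$. For $w\in\mathcal D$ and $|s|\le1$, a change of variables gives
\[
\|\nabla U_sw\|^2=\|M_s\nabla w+c_sw\|^2,\qquad \mathcal B_1[U_sw]=\mathcal B_{(\rho/\rho_{-s})^2}[w].
\]
Uniformly in $(\rho,y)$, the coefficients satisfy
\[
M_s=I+s\nabla^2\Phi+O(s^2),\quad c_s=\tfrac s2\nabla\Delta\Phi+O(s^2),\quad (\rho/\rho_{-s})^2=1+2s\,\Phi_\rho/\rho+O(s^2).
\]
Let $\fq'$ be the Hermitian form whose diagonal is twice the right side of the asserted identity. It is bounded on $\mathcal V$. Integrating the term with $\nabla\Delta\Phi$ by parts and polarizing, we obtain
\begin{equation}\label{expand}
\fq(U_sw,U_sw')=\fq(w,w')+s\,\fq'(w,w')+O\big(s^2\|w\|_{\mathcal V}\|w'\|_{\mathcal V}\big).
\end{equation}
By density, $U_s$ is a strongly continuous group on $\mathcal V$, and \eqref{expand} holds on $\mathcal V$.

Now let $w\in D(P)$ have bounded support. It is a limit in $\mathcal V$ of elements of $\mathcal D$ with uniformly bounded supports. Hence $(U_sw-w)/s\to Gw$ in $\mathcal X$. Taking $w'=U_{-s}w$ in \eqref{expand} gives
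\[
\langle U_sw-w,Pw\rangle+\langle Pw,w-U_{-s}w\rangle=s\,\fq'(w,U_{-s}w)+O(s^2).
\]
Divide by $s$ and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
Regard $v$ as an element of $\mathcal X$ and put $w=e^\Phi v$. Set
\[
h=\tau^{-1/2},\qquad r=\sqrt{\rho^2+h^2},\qquad \sigma=h^2/r^2\in(0,1],\qquad g=\rho/r+\rho .
\]
Then
\[
\Phi_\rho=\tau g,\qquad \Phi_{\rho\rho}=\tau(1+h^2r^{-3}),\qquad \nabla_y\Phi=-\tau y/4,\qquad g^2\ge\rho^2/r^2=1-\sigma .
\]

\emph{Step 1. The commutator.}
By \eqref{leib}, $e^\Phi Pv=P_0w+2Gw$, where $P_0=P-|\nabla\Phi|^2$. Therefore
\begin{equation}\label{square}
\|e^\Phi Pv\|^2\ge\|P_0w\|^2+4\re\langle P_0w,Gw\rangle .
\end{equation}
Integration by parts gives
\[
-\re\langle|\nabla\Phi|^2w,Gw\rangle=\int\Phi''(\nabla\Phi)|w|^2 .
\]
In Lemma \ref{virial} the term $\mathcal B_{\Phi_\rho/\rho}[w]$ is nonnegative. Also
\[
\Delta^2\Phi=\tau r^{-3}(1+6\sigma-15\sigma^2)\le2\tau^{5/2}.
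\]
Since $|y|\le1$ on the support of $w$, we conclude that
\begin{equation}\label{comm}
\re\langle P_0w,Gw\rangle\ge\tau I+\tau^3\!\int g^2|w|^2-\frac\tau4\|\nabla_yw\|^2-\Big(\frac{\tau^3}{64}+\frac{\tau^{5/2}}2\Big)\|w\|^2,
\end{equation}
where
\[
I=\int\frac{h^2}{r^3}\Big(|\partial_\rho w|^2+\tau^2\frac{\rho^2}{r^2}|w|^2\Big).
\]

\emph{Step 2. Positivity near $\rho=0$.}
The vector field $h^2\rho r^{-4}\partial_\rho$ has divergence $2h^2r^{-4}-4h^2\rho^2r^{-6}$. Integrating by parts, first on $\mathcal D$ and then by density, gives
\[
I\ge2\tau\int\frac{h^2\rho}{r^4}|w||\partial_\rho w|\ge\tau\int\Big(\frac{2h^2}{r^4}-\frac{4h^2\rho^2}{r^6}\Big)|w|^2 .
\]
Because $\tau r\ge\sqrt\tau\ge4$, the negative term on the right is at most $I$ in absolute value. Hence
\begin{equation}\label{center}
I\ge\tau\int\frac{h^2}{r^4}|w|^2=\tau^2\int\sigma^2|w|^2 .
\end{equation}

\emph{Step 3. Absorbing the tangential term.}
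By \eqref{polar},
\[
\|\nabla_yw\|^2\le\fq[w]\le\|P_0w\|\|w\|+\tau^2\int\Big(g^2+\frac1{16}\Big)|w|^2 .
\]
Insert this bound and \eqref{center} into \eqref{comm}. For all $\sigma$,
\[
\sigma^2+\tfrac34(1-\sigma)-\tfrac1{32}\ge\tfrac{37}{64}\ge\tfrac12 ,
\]
so we obtain
\[
\re\langle P_0w,Gw\rangle\ge\tfrac12(\tau^3-\tau^{5/2})\|w\|^2-\tfrac\tau4\|P_0w\|\|w\| .
\]
With \eqref{square} this gives, for $\tau\ge16$,
\[
\|e^\Phi Pv\|^2\ge\big(2\tau^3-2\tau^{5/2}-\tfrac14\tau^2\big)\|w\|^2\ge\tau^3\|w\|^2 .\qedhere
\]
\end{proof}

We return to the operator $H$. Let $F$ be a flat of codimension $m$. Let $p\in F$ and $0<\ell\le1$ satisfy \eqref{far}, and let $t_0\in\R$. Write the points of $\R^{d+1}$ as $(p,t_0)+\ell(z,y)$. Here $z\in\R^m$ is normal to $F$, and $y\in\R^{d-m+1}$ is parallel to $F\times\R$. With $\delta=1/400$, define
\[
\mathcal C=\{|z|<1,\ |y|<1\},\qquad \mathcal C^{\rm in}=\{|z|<\delta,\ |y|<\delta\},\qquad \mathcal C^{\rm out}=\mathcal C\cap\{|z|>\delta\}.
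\]

\begin{proposition}\label{three}
There is $C$, depending only on $H$, such that every lift $u$ satisfies
\[
\|u\|_{\mathcal C^{\rm in}}\le C\,\|u\|_{\mathcal C^{\rm out}}^{1/3}\,\|u\|_{\mathcal C}^{2/3}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to the model operator.}
We work in the variables $(z,y)$. By \eqref{far}, the cylinder $\mathcal C$ stays at distance at least $2\ell$ from every $a\times\R$ with $a\not\supset F$. The remaining subspaces contain $F$. Thus $\Omega\times\R$ agrees in $\mathcal C$ with $\Gamma\times\R^{d-m+1}$, for an open cone $\Gamma\subset\R^m\setminus\{0\}$. If $\Gamma$ is empty there is nothing to prove.

The terms of $V$ and $A$ with $a\supset F$ depend only on $z$. Their sums $V_0$ and $A_0$ have the homogeneity required in Theorem \ref{carl}, and $A_0\cdot z=0$. After rescaling, the rest of $V$ is a function $W$ with $|W|\le C_0$ on $\mathcal C$, where $C_0$ depends only on $H$. The rest of $A$ is smooth and curl-free on the convex set $\mathcal C$. We remove it by a gauge transformation, which does not change $|u|$.

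For test functions supported in $\mathcal C$, the rescaled form $\mathbf q$ is now the model form plus $\int W|\cdot|^2$. By \eqref{form}, the model form is bounded below by $-C_0$ on these functions. Dilating in $(z,y)$ shows that it is nonnegative on all test functions. So Theorem \ref{carl} applies.

Let $w$ be $|z|^{m/2-1}$ times the transformed function $u$, and use the notation of \eqref{polar}. Let $\chi(\rho,y)$ be a real smooth cutoff supported in $\mathcal C$ and independent of $\rho$ near $\rho=0$. Lemma \ref{lift} gives $\chi w\in\mathcal V$ and
\begin{equation}\label{cacc2}
\|\nabla(\chi w)\|^2\le\fq[\chi w]\le\int\big(|\nabla\chi|^2+C_0\chi^2\big)|w|^2 .
\end{equation}
In particular $\nabla w$ is square integrable on smaller cylinders. The equation for $u$ then shows that $\chi w\in D(P)$ and
\begin{equation}\label{cut}
P(\chi w)=-W\chi w-2\nabla\chi\cdot\nabla w-(\Delta\chi)w .
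\end{equation}

\emph{Step 2. Application of the Carleman estimate.}
Take $\chi=\chi_1(\rho)\chi_2(y)$, where
\begin{itemize}
\item $\chi_1=1$ for $\rho\le2\delta$ and $\chi_1=0$ for $\rho\ge3\delta$;
\item $\chi_2=1$ for $|y|\le\frac12$ and $\chi_2=0$ for $|y|\ge\frac34$.
\end{itemize}
Put $\varphi=\rho+\frac12\rho^2-\frac18|y|^2$, so that $\tau\varphi\le\Phi\le\tau\varphi+\sqrt\tau$. We have
\[
\varphi\le\tfrac1{100}\ \text{ on }\operatorname{supp}\chi,\qquad
\varphi\le-\tfrac1{50}\ \text{ on }\operatorname{supp}\chi\cap\{|y|\ge\tfrac12\},\qquad
\varphi\ge-\tfrac{\delta^2}8\ \text{ on }\mathcal C^{\rm in}.
\]
Apply \eqref{carleq} to $\chi w$. If $\tau\ge16$ and $\tau^{3/2}\ge2C_0$, the term with $W$ in \eqref{cut} is absorbed. The terms with derivatives of $\chi_1$ are supported in a fixed compact subset of $\mathcal C^{\rm out}$. Those with derivatives of $\chi_2$ are supported in $\{|y|\ge\frac12\}$. Estimate $\nabla w$ on these two sets by \eqref{cacc2} with other cutoffs. Since $\sqrt\tau+\tau\delta^2/8\le C+\tau/100$, we get
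\[
\|u\|_{\mathcal C^{\rm in}}\le C\big(e^{\tau/50}\|u\|_{\mathcal C^{\rm out}}+e^{-\tau/100}\|u\|_{\mathcal C}\big).
\]
After $C$ is enlarged, this holds for all $\tau\ge0$. Choose $\tau$ with $e^{3\tau/100}=\|u\|_{\mathcal C}/\|u\|_{\mathcal C^{\rm out}}$, or let $\tau\to\infty$ if the denominator is zero.
\end{proof}

\section{Necessity of Thickness}

The idea, as in \cite{EV,WWZZ}, is to test observability on a localized solution. We place that solution far from $Z$.

\begin{lemma}\label{nec}
In setting \textup{(I)}, if \eqref{obs} holds for some $T>0$, then $E$ is thick.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B(0,1))$ with $\|\zeta\|=1$, and let $R\ge4$. Given $x_0\in\R^d$, Lemma \ref{ray} provides a point $p$ with $|p-x_0|\le3KR$ and $\dist(p,Z)\ge3R$. Put $f=\zeta(\cdot-p)$ and $v(t)=e^{-tH}f$. Then $q[f]\le C_1$, with $C_1$ independent of $x_0$ and $R$. Jensen's inequality for the spectral measure gives
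\[
\|v(T)\|^2\ge e^{-2TC_1}.
\]

Choose a smooth bounded $\psi$ with $|\nabla\psi|\le1$, equal to $0$ on $B(p,1)$ and to $R/2$ outside $B(p,R)$. By \eqref{ims} and \eqref{form},
\[
\frac{d}{dt}\|e^\psi v\|^2=-2\re q(v,e^{2\psi}v)\le2\|e^\psi v\|^2 .
\]
Hence $\|v(t)\|^2_{\R^d\setminus B(p,R)}\le e^{2T-R}$ for $t\le T$. Fix $R$ so large that $C_{\rm obs}Te^{2T-R}\le\frac12e^{-2TC_1}$. Then \eqref{obs} implies
\begin{equation}\label{lower}
\int_0^T\|v(t)\|^2_{E\cap B(p,R)}\,dt\ge\frac{e^{-2TC_1}}{2C_{\rm obs}} .
\end{equation}

We have $q[v(t)]\le C_1$, and $A$ and $V$ are uniformly bounded on $B(p,2R)$. By \eqref{mult}, $v(t)$ is therefore bounded in $H^1(B(p,R))$, uniformly in $t$ and $x_0$. The inequalities of Sobolev and H\"older now bound the left side of \eqref{lower} by $C'|E\cap B(p,R)|^{s}$ for some $s>0$, with $C'$ independent of $x_0$. So $|E\cap B(p,R)|$ has a positive lower bound independent of $x_0$. Since $B(p,R)\subset x_0+2(3K+1)RQ$, the set $E$ is thick.
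\end{proof}

\section{Sufficiency of Thickness}

We prove Theorem \ref{LSthm} together with the spectral inequality of Theorem \ref{bounded}.

\begin{lemma}\label{suff}
Assume either that we are in setting \textup{(I)} and $E$ is $(\gamma,1)$-thick, or that we are in setting \textup{(II)} and $|E\cap Q_0|\ge\gamma|Q_0|$ for a fixed closed cube $Q_0\subset\Omega$. Then
\[
\|f\|\le(C/\gamma)^{C(1+N)}\|f\|_E\qquad\text{for all }N\ge0,\ f\in\mathcal E_N .
\]
In setting \textup{(II)}, $C$ may depend on $Q_0$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $\eps=\|f\|_E\le1$. Let $u$ be the lift of $f$, and let $\vartheta$ be as in Lemma \ref{meas}. For $j=1,\dots,d+1$ we prove the following statement.

\medskip
\noindent$(P_j)$\quad \emph{For all $\eta,T>0$ there are $C,c>0$, independent of $f,N,E$ and $\gamma$, such that}
\[
\|u\|_{\Omega_j(\eta)\times(-T,T)}\le Ce^{CN}\eps^{c\vartheta}.
\]

\emph{Step 1. Paths to an observed cube.}
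Given $\eta$, there are $\eta',R>0$ with the following property. Every $x\in\Omega_1(\eta)$ is joined by a path in $\Omega_1(\eta')$, of length at most $R$, to a cube $Q_x\subset\Omega_1(\eta')$ of fixed size with $|E\cap Q_x|\ge\gamma|Q_x|$.

In setting (I), follow the ray of Lemma \ref{ray} up to $s=\sqrt d$, and let $Q_x$ be the unit cube centered at its endpoint. In setting (II), take $Q_x=Q_0$. The paths exist because $\Omega_1(\eta)$ is a compact subset of the connected open set $\Omega$.

\emph{Step 2. Proof of $(P_1)$.}
Let $\kappa$ be the radius given by Lemma \ref{analytic} for $\eta'$. Fix $x\in\Omega_1(\eta)$ and $|t|<T$. Divide $Q_x$ into congruent cubes of a fixed side $s\le\kappa/(6\sqrt d)$. In one of them, say $Q'$ with center $x_0$, the density of $E$ is at least $\gamma$.

Join $(x_0,0)$ to $(x,0)$ using Step 1, and then $(x,0)$ to $(x,t)$ by a vertical segment. This path lies in $\Omega_1(\eta')\times\R$ and has bounded length. For suitable $C$ and $R'$ put
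\[
M(x)=C\|u\|_{B(x,R')\times(-R',R')},\qquad \eps(x)=\|f\|_{E\cap B(x,R')}.
\]
By Lemma \ref{analytic}, $|u|\le M(x)$ on $D(X,\kappa)$ for every point $X$ of the path.

Apply Lemma \ref{meas} and then Lemma \ref{two} to $f=u(\cdot,0)$. They give
\[
|f|\le\eps_1:=C\eps(x)^{c\vartheta}M(x)^{1-c\vartheta}\qquad\text{on }D(x_0,3\kappa/4).
\]
The coefficients of $\cH$ are holomorphic and bounded on this polydisc. Cauchy's estimates on $j$ nested polydiscs therefore yield
\[
|\cH^jf|\le(Cj)^{2j}\eps_1\qquad\text{on }D(x_0,\kappa/2),\quad j\ge1 .
\]
The Taylor series of $u$ in the last variable is $\sum_j t^{2j}\cH^jf/(2j)!$. Hence $|u|\le2\eps_1$ on a real cube of fixed size centered at $(x_0,0)$.

Now apply Lemma \ref{two} in $\mathbb C^{d+1}$ at successive points of the path, spaced at most $\kappa/8$ apart. The number of applications is bounded, so with new constants
\[
|u(x,t)|\le C\eps(x)^{c\vartheta}M(x)^{1-c\vartheta}.
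\]
By Fubini's theorem and \eqref{growth},
\[
\int\eps(x)^2\,dx\le C\eps^2,\qquad \int M(x)^2\,dx\le Ce^{2R'N}.
\]
Squaring the pointwise bound, integrating, and using H\"older's inequality proves $(P_1)$.

\emph{Step 3. $(P_j)$ implies $(P_{j+1})$.}
Given $\eta$ and $T$, let $\ell$ be as in Lemma \ref{sep}. The part of $\Omega_{j+1}(\eta)$ that lies in $\Omega_j(\delta\ell/2)$ is covered by $(P_j)$. Any other point of $\Omega_{j+1}(\eta)$ is within $\delta\ell/2$ of a flat $F$ of codimension exactly $j$. Its projection onto $F$ belongs to
\[
F^*=\{p\in F:\dist(p,Z_{j+1})\ge\eta/2\}.
\]
For each such $F$ choose a maximal $\delta\ell/2$-separated subset of $F^*\times[-T,T]$. Let $\mathcal C_i$ be the cylinders of Proposition \ref{three} centered at all these points. The sets $\mathcal C_i^{\rm in}$ cover the remaining part of $\Omega_{j+1}(\eta)\times(-T,T)$, and the $\mathcal C_i$ have bounded overlap.

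A flat $F'\neq F$ of codimension at least $j$ cannot contain $F$. It is therefore contained in some $a\not\supset F$. By \eqref{far}, $F'\times\R$ is at distance at least $2\ell$ from the cylinders belonging to $F$. Hence
\[
\mathcal C_i^{\rm out}\cap(\Omega\times\R)\subset\Omega_j(\delta\ell)\times(-T-1,T+1).
\]
Proposition \ref{three} and H\"older's inequality for sums give
\[
\Big(\sum_i\|u\|^2_{\mathcal C_i^{\rm in}}\Big)^{1/2}\le C\,\|u\|^{1/3}_{\Omega_j(\delta\ell)\times(-T-1,T+1)}\,\|u\|^{2/3}_{\Omega\times(-T-1,T+1)} .
\]
Estimate the first factor by $(P_j)$ and the second by \eqref{growth}. This proves $(P_{j+1})$.

\emph{Step 4. Conclusion.}
By \eqref{growth} and $(P_{d+1})$,
\[
1\le\|u\|_{\Omega\times(-1,1)}\le Ce^{CN}\eps^{c\vartheta}.
\]
Since $1/\vartheta=\log_2(C_d/\gamma)$, this gives $\eps\ge(C/\gamma)^{-C(1+N)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LSthm}]
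In setting (I), $\Omega$ is a cone and $q$ scales like the Dirichlet integral. If $f\in\mathcal E_N$, then $f(L\,\cdot)\in\mathcal E_{LN}$. The set $L^{-1}E$ is $(\gamma,1)$-thick, so Lemma \ref{suff} applies.
\end{proof}

\section{Completion of the Proofs of Theorems \ref{equiv} and \ref{bounded}}

The next two lemmas hold for any nonnegative self-adjoint operator on $L^2$. They follow \cite{WWZZ} and the telescoping method of \cite{Mil,PW}. We give the short proofs in order to track the constants.

\begin{lemma}\label{interp}
If \eqref{spec} holds, then for $0<\theta<1$ and $T>0$,
\[
\|e^{-TH}f\|\le4\exp\Big(\Lambda+\frac{\Lambda^2}{4(1-\theta)T}\Big)\|e^{-TH}f\|_E^\theta\,\|f\|^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$, $v=e^{-TH}f$ and $\eps=\|v\|_E$. The component of $v$ orthogonal to $\mathcal E_N$ has norm at most $e^{-TN^2}$. Applying \eqref{spec} to the other component gives
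\[
\|v\|\le2e^{\Lambda(1+N)}\big(\eps+e^{-TN^2}\big).
\]
If $\eps=0$, let $N\to\infty$. Otherwise choose $N$ with $e^{-TN^2}=\eps$, and use
\[
\Lambda N\le(1-\theta)TN^2+\frac{\Lambda^2}{4(1-\theta)T}.\qedhere
\]
\end{proof}

\begin{lemma}\label{tele}
Suppose that, for some $\alpha,\beta>0$,
\[
\|e^{-tH}f\|\le \alpha e^{\beta/t}\|e^{-tH}f\|_E^{1/2}\|f\|^{1/2}\qquad\text{for all }t>0,\ f\in L^2(\Omega).
\]
Then \eqref{obs} holds for every $T>0$, with $C_{\rm obs}=2\alpha^4e^{6(8\beta+1)/T}$.
\end{lemma}

\begin{proof}
Put
\[
Y(t)=\|e^{-tH}f\|^2,\quad O(t)=\|e^{-tH}f\|_E^2,\quad t_j=(2/3)^jT,\quad d_j=t_j-t_{j+1},\quad B=8\beta+1 .
\]
For $t_j-d_j/2<t<t_j$, apply the hypothesis with initial time $t_{j+1}$. Since $Y$ is nonincreasing, Young's inequality gives, for every $\lambda>0$,
\[
Y(t_j)\le\lambda^{-1}\alpha^4e^{8\beta/d_j}O(t)+\lambda Y(t_{j+1}).
\]
Average over $t$, use $1/d_j\le e^{1/d_j}$, and take $\lambda=e^{-B/d_j}$. Because $3/d_j=2/d_{j+1}$, the result can be written as
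\[
e^{-2B/d_j}Y(t_j)-e^{-2B/d_{j+1}}Y(t_{j+1})\le2\alpha^4\int_{t_{j+1}}^{t_j}O(t)\,dt .
\]
Sum over $j\ge0$ and note that $d_0=T/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Theorem \ref{LSthm} gives (i)$\Rightarrow$(ii). Lemma \ref{interp} gives (ii)$\Rightarrow$(iii), and Lemma \ref{tele} gives (iii)$\Rightarrow$(iv). The implication (iv)$\Rightarrow$(v) is trivial, and (v)$\Rightarrow$(i) is Lemma \ref{nec}.

If $L=1$, we may take $\Lambda=C\log(2/\gamma)$. The two lemmas then yield \eqref{cost}, with $\alpha=4e^\Lambda$ and $\beta=\Lambda^2/2$. The general case follows by the scaling $(x,t)\mapsto(Lx,L^2t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
A set $E\subset\Omega$ of positive measure meets some closed cube $Q_0\subset\Omega$ in a set of positive measure. Lemma \ref{suff} gives \eqref{spec}. Lemmas \ref{interp} and \ref{tele} then give \eqref{hold} and \eqref{obs} with the stated constant.
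\end{proof}

\end{document}
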